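# Rigidity and classification of Gaussian product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson obtained a continuum of nonisomorphic unitless product systems from slightly coloured Gaussian noises. We prove that every isomorphism between product systems arising from sum systems is a Bogoliubov transformation followed by a Weyl operator. This gives a complete classification in terms of spectral densities, scalar or matrix-valued, under Tsirelson's finite-energy condition. Scalar densities $w,w'$ give isomorphic systems exactly when $\log w-\log w'$ or $\log w+\log w'$ is a constant plus an $L^2$ function. We compute the gauge groups of the scalar type III systems and show that these systems are prime. We also construct a type III system not isomorphic to its opposite, and show that type III systems are not classifiable by countable structures.

## 1. Introduction

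### Previous results

Product systems classify $E_0$-semigroups up to cocycle conjugacy. Arveson classified those of type I and computed their gauge groups [A]. Powers [P] found the first example of type III, that is, without units.

Tsirelson [T1] constructed a continuum of type III systems from Gaussian noises with spectral densities $w_\alpha(\lambda)\sim \mathrm{const}\cdot(\log|\lambda|)^{1-\alpha}$, $\alpha>1$. His main theorem says that $\alpha$ is an isomorphism invariant. He extended the construction to off-white noises in [T2, T3].

Bhat–Srinivasan [BS] and Izumi [I1] proved that the product system of a sum system is of type I or III. Criteria for type I were given in [IS1, I1]. Izumi and Srinivasan [IS1] found uncountably many nonisomorphic type III examples which Tsirelson's invariant cannot distinguish from white noise. They used the types of local von Neumann algebras. Other type III families come from CAR algebras [IS2] and from random sets [F]. See [I2] for a survey.

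These works separate particular families by partial invariants. To my knowledge, no necessary and sufficient condition for isomorphism was known, even for off-white noises. We give one for all sum systems.

### Setting

Hilbert spaces are separable, and inner products are antilinear in the first variable. For a complex Hilbert space $K$, put $\sigma=\operatorname{Im}\langle\cdot,\cdot\rangle$. Let $\mathcal F(K)$ be the symmetric Fock space, with vacuum $\Omega$, fields $\varphi(z)=a^*(z)+a(z)$ and Weyl operators $W(z)=e^{i\varphi(z)}$. Thus
$$W(z)W(z')=e^{-i\sigma(z,z')}W(z+z'),\qquad W(h)^*\varphi(z)W(h)=\varphi(z)+2\sigma(h,z).$$
The *coherent vectors* are
$$W(z)\Omega=e^{-\|z\|^2/2}\sum_k \frac{(iz)^{\otimes k}}{\sqrt{k!}}. \tag{1}$$

An *equivalence operator* between real Hilbert spaces is a bounded invertible $A$ such that $A^*A-1$ is Hilbert–Schmidt. A unitary $V$ *implements* a bounded real-linear symplectic bijection $S$ if $VW(z)V^*=W(Sz)$ for all $z$. By Shale's theorem [S], such a $V$ exists if and only if $S$ is an equivalence operator. It is unique up to a phase.

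A *sum system* [T1, Definition 7.1] consists of nested real Hilbert spaces $G_I$, indexed by bounded intervals, and a translation group $U_t$, such that:

- addition $G_{a,b}\oplus G_{b,c}\to G_{a,c}$ is an equivalence operator;
- $U_t:G_I\to G_{I+t}$ is an equivalence operator;
- $t\mapsto U_tf$ is continuous for each $f$.

Its *phase spaces* are $K_I=G_I+iG_I$. An equivalence operator $A$ induces the symplectic map $f+ig\mapsto Af+iA^{*-1}g$. In this way we obtain translations $K_I\to K_{I+t}$ and $\sigma$-orthogonal real direct sums $K_{a,c}=K_{a,b}\oplus K_{b,c}$. The implementers with positive vacuum coefficient turn $E_t=\mathcal F(K_{0,t})$ into a product system [T1, BS].

Inside a fixed larger interval, let $P_I$ be the projection onto $G_I$ along the spaces of the complementary intervals. The corresponding projection onto $K_I$ is
$$p_I(f+ig)=P_If+iP_I^*g.$$
These projections need not be orthogonal. The local algebras are $\mathcal A_I=\{W(z):z\in K_I\}''$.

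An isomorphism of product systems is a family of unitaries with $V_{s+t}(xy)=(V_sx)(V_ty)$. By Liebscher's theorem [L], requiring measurability does not change the isomorphism classes (see [IS1, §1]). The *gauge group* is the group of Borel automorphisms.

A *phase isomorphism* between two sum systems is a family of symplectic equivalence operators $S_I:K_I\to K'_I$ compatible with direct sums and translations.

### New results

**Theorem A (rigidity).** Let $E,E'$ be the product systems of any two sum systems.

1. Let $\pi:B(E_1)\to B(E'_1)$ be a normal unital $*$-homomorphism with $\pi(\mathcal A_I)\subset\mathcal A'_I$ for all intervals $I\subset(0,1)$. Then
$$\pi(W(z))=e^{i\ell(z)}W(Sz),$$
where $\ell$ and $S$ are bounded and real-linear, $S$ preserves $\sigma$, and $Sp_I=p'_IS$.
2. $E\cong E'$ if and only if there is a phase isomorphism. Every isomorphism has the form $V_t=W(h_{0,t})\Gamma_t$. Here $\Gamma_t$ implements $S_{0,t}$ for a phase isomorphism $S$, and the vectors $h_I\in K'_I$ are additive in $I$ and translation covariant.

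For positive definite complex matrices, put
$$\operatorname{dist}(A,B)=\min\{r\ge0:e^{-r}A\le B\le e^rA\}.$$
This metric is invariant under congruence and inversion. A *weight of size $N$* is a measurable function $w$ from $\mathbb R$ to the positive definite $N\times N$ matrices such that $w(-\lambda)=\overline{w(\lambda)}$ and
$$[w]^2:=\iint\frac{\operatorname{dist}(w(\lambda),w(\mu))^2}{(\lambda-\mu)^2}\,d\lambda\,d\mu<\infty .$$
For $N=1$ this is Tsirelson's condition $\log w\in\dot H^{1/2}$ from [T2, T3]. It covers the noises of [T1]; see §7.

Let $G^w_I$ be the completion of the $\mathbb R^N$-valued step functions on $I$ in the norm
$$\|f\|_w^2=\frac1{2\pi}\int\hat f(\lambda)^*w(\lambda)\hat f(\lambda)\,d\lambda,\qquad \hat f(\lambda)=\int e^{-i\lambda t}f(t)\,dt.$$
These spaces form a sum system (Lemma 4). Write $E^w$ for its product system, and put $w^\sharp=w\oplus w^{-1}$.

**Theorem B (classification).** Let $w,w'$ be weights of sizes $N,N'$. Then $E^w\cong E^{w'}$ if and only if $N=N'$ and some $M\in Sp(2N,\mathbb R)$ satisfies
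$$\int\operatorname{dist}\big(w^\sharp(\lambda),\,M^Tw'^\sharp(\lambda)M\big)^2\,d\lambda<\infty. \tag{2}$$
Every isomorphism has the form $V_t=W(1_{(0,t)}v)\Gamma_t$, where $v\in\mathbb R^{2N}$ and $\Gamma_t$ implements pointwise multiplication by such an $M$.

**Corollary C.** Let $w=e^\rho$ and $w'=e^{\rho'}$ be scalar weights.

1. $E^w\cong E^{w'}$ if and only if $\rho-\rho'$ or $\rho+\rho'$ lies in $\mathbb R+L^2(\mathbb R)$.
2. $E^w$ is prime: if $E^w\cong E^{(1)}\otimes E^{(2)}$, then one factor has one-dimensional fibres.
3. If $\rho\notin\mathbb R+L^2$, then $E^w$ is of type III. Its gauge group is $\mathbb H_3\rtimes\{\pm1\}$, where $\mathbb H_3$ is the real three-dimensional Heisenberg group.

**Corollary D.**

1. For each $\alpha>1$ there are scalar weights $w_{\alpha,A}$, indexed by $A\subset\mathbb N$, with $w_{\alpha,A}/w_\alpha=1+o(|\lambda|^{-1/2})$. Their product systems are of type III, and
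$$E^{w_{\alpha,A}}\cong E^{w_{\alpha,B}}\iff\sum_{k\in A\triangle B}\frac1k<\infty .$$
Hence no Borel assignment of countable structures to the parameters $A$ is a complete invariant for this family.
2. There is a type III product system which is not isomorphic to its opposite.

The main difficulty in Theorem A is that $\pi(\varphi(z))$ has no evident moments in the vacuum of $E'$, and there are no units to work with. We obtain moments from a dimension-free variance inequality (§3), together with regularity that every sum system has automatically (§2).

## 2. Regularity of sum systems

Put $K=K_{0,1}$. Let $\mathcal D_m$ be the partition of $(0,1)$ into $2^m$ equal intervals.

**Lemma 1.** There are constants $1\le C_m=2^{o(m)}$ such that
$$C_m^{-1}\|z\|^2\le\sum_{I\in\mathcal D_m}\|p_Iz\|^2\le C_m\|z\|^2\qquad(z\in K). \tag{3}$$
Moreover, the following real subspace is dense in $K$:
$$K^{\rm reg}=\{z:\max_{I\in\mathcal D_m}\|p_Iz\|=O(2^{-m/3})\}.$$

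*Proof.* Put $G=G_{0,1}$, and let $P^-$ project $G_{-1,1}$ onto $G_{-1,0}$ along $G_{0,1}$. On $G$ we have $P_{(0,s)}=U_sP^-U_{-s}$. So the $P_I$ are uniformly bounded and strongly continuous in the endpoints of $I$. Consequently the cyclic shifts
$$R_s=U_sP_{(0,1-s)}+U_{s-1}P_{(1-s,1)}\qquad(0\le s\le1)$$
form a strongly continuous representation of $\mathbb R/\mathbb Z$. It is orthogonal for the equivalent inner product
$$(f|g)=\int_0^1\langle R_sf,R_sg\rangle\,ds,$$
whose norm we denote by $|\cdot|$.

Let $\gamma_m$ be the supremum of $|(f|g)|$ over $f\in G_I$, $g\in G_J$ with $|f|,|g|\le1$, where $I,J\in\mathcal D_m$ are adjacent. By invariance it does not depend on the pair. It is less than $1$ because the sum is topologically direct.

We claim that $\gamma_m\to0$. Take the pair meeting at $1/2$, and take any such vectors $f_m,g_m$. The spaces $G_{1/2-2^{-m},1/2}$ decrease to $\{0\}$, by strong continuity of $P_I$. Hence $f_m\to0$ weakly.

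Fix $s\ne1/2$ and put $b=s+1/2 \bmod 1$. For large $m$ we have $R_sf_m\in G_{0,b}$ and $R_sg_m\in G_{b,1}$. The inner product between these two spaces is a Hilbert–Schmidt form, so $\langle R_sf_m,R_sg_m\rangle\to0$. Dominated convergence proves the claim.

Splitting intervals in half $m$ times gives
$$c_m^{-1}|f|^2\le\sum_{I\in\mathcal D_m}|P_If|^2\le c_m|f|^2,\qquad c_m=\prod_{j\le m}(1-\gamma_j)^{-1}=2^{o(m)}.$$
Let $P_I^\dagger$ be the adjoint for $(\cdot|\cdot)$, and put $q=\sum_I|P_I^\dagger f|^2$. Then
$$|f|^2=\sum_I(P_I^\dagger f|P_If)\le (qc_m)^{1/2}|f|,$$
$$q=\Big(f\,\Big|\sum_IP_IP_I^\dagger f\Big)\le \mathrm{const}\cdot(qc_m)^{1/2}|f|.$$
So the $P_I^\dagger$ satisfy the same two-sided bound, up to a constant. They are conjugate to the $P_I^*$ by one fixed invertible operator. This proves (3).

The eigenvectors $\zeta$ of $R$ are total in the complexification of $G$. For each of them, $|P_I\zeta|$ and $|P_I^\dagger\zeta|$ do not depend on $I\in\mathcal D_m$. Both are therefore at most $2^{-m/2+o(m)}$. Taking real and imaginary parts proves the density of $K^{\rm reg}$. ∎

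## 3. A variance inequality

For a self-adjoint $x$ and a unit vector $\xi$, write $\operatorname{Var}_\xi x=\|x\xi\|^2-\langle\xi,x\xi\rangle^2$. Related correlation bounds for Gaussian states appear in [BR]. The essential feature here is that the hypothesis concerns only *real* subspaces.

**Lemma 2.** Let $L_1,\dots,L_n$ be pairwise $\sigma$-orthogonal closed real subspaces of a complex Hilbert space $K$. Suppose that $C\ge1$ and
$$\Big\|\sum z_j\Big\|^2\le C\sum\|z_j\|^2\qquad(z_j\in L_j).$$
Then for every coherent vector $\xi$ and all self-adjoint $x_j\in W(L_j)''$,
$$\operatorname{Var}_\xi\Big(\sum x_j\Big)\le10\,C\sum\operatorname{Var}_\xi x_j .$$

*Proof.* Conjugation by a Weyl operator preserves each algebra, so we may take $\xi=\Omega$. The variance of $x$ is then the sum over $k\ge1$ of the squared norms of the $k$-particle components of $x\Omega$. Fix $k$.

The operator $x_j$ is a weak limit of sums of operators $cW(z)+\bar cW(-z)$ with $z\in L_j$. By (1), the $k$-particle component of $x_j\Omega$ lies in the closed real span of $\{z^{\otimes k}:z\in L_j\}$.

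Let $L_j^{\mathbb C}$ be the abstract complexification of the real Hilbert space $L_j$. Let $\iota_j:L_j^{\mathbb C}\to K$ be the complex-linear extension of the inclusion, and put $T_j=\iota_j^{\otimes k}$. It suffices to prove
$$\Big\|\sum\xi_j\Big\|^2\le10\,C\sum\|\xi_j\|^2\quad\text{for }\xi_j=T_ju_j,\ \ u_j=\bar u_j\in(L_j^{\mathbb C})^{\otimes k}.$$

We use three facts.

- $\iota_j^*\iota_j=1+h_j$, where $h_j$ is self-adjoint and anticommutes with conjugation. Indeed, its form on real vectors is $i\sigma$.
- For $j\ne l$, the operator $\iota_j^*\iota_l$ commutes with conjugation, by $\sigma$-orthogonality.
- The positive operators $b_j=\iota_j\iota_j^*$ satisfy $\sum b_j\le2C$. To see this, apply the hypothesis to real and imaginary parts to bound the row operator $(\iota_1,\dots,\iota_n)$.

For an operator $b$, let $b^{[k]}$ be the average of the $k$ operators $1\otimes\dots\otimes b\otimes\dots\otimes1$. Then
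$$T_j(1+h_j^{[k]})=b_j^{[k]}T_j .$$
Let $\chi(s)$ equal $0$, $\frac12$, $1$ for $s<1$, $s=1$, $s>1$ respectively. Put $v_j=\chi(1+h_j^{[k]})u_j$. Then $\bar v_j=\chi(1-h_j^{[k]})u_j=u_j-v_j$. Therefore $\xi_j=\alpha_j+\beta_j$, where
$$\alpha_j=T_jv_j=\chi(b_j^{[k]})\xi_j,\qquad \beta_j=T_j\bar v_j=(1-\chi(b_j^{[k]}))\xi_j .$$

Since $\chi(s)^2\le s$ for $s\ge0$, we have $\sum_j\chi(b_j^{[k]})^2\le(\sum_jb_j)^{[k]}\le2C$. Hence
$$\Big\|\sum\alpha_j\Big\|^2\le2C\sum\|\xi_j\|^2 .$$
For $j\ne l$, the second fact gives $\langle\beta_j,\beta_l\rangle=\overline{\langle\alpha_j,\alpha_l\rangle}$. Hence
$$\Big\|\sum\beta_j\Big\|^2=\Big\|\sum\alpha_j\Big\|^2+\sum\big(\|\beta_j\|^2-\|\alpha_j\|^2\big)\le(2C+1)\sum\|\xi_j\|^2 .$$
Together these give $\|\sum\xi_j\|^2\le2(4C+1)\sum\|\xi_j\|^2$. ∎

## 4. Proof of Theorem A

### Part 1

Choose $C_m=2^{o(m)}$ so that (3) holds for both sum systems. Fix $z\in K^{\rm reg}$.

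For a dyadic interval $I$, let $X_I$ be the self-adjoint generator of $t\mapsto\pi(W(tp_Iz))$, and put $X=X_{(0,1)}$. Since $\sigma(p_Iz,p_Jz)=0$, these operators commute strongly. We use their joint functional calculus, in which $X_I$ is additive in $I$. Bounded Borel functions of $X_I$ belong to $\mathcal A'_I$.

Put $a_m=2^{-m/4}$. For $I\in\mathcal D_m$ let $x_I=X_I1_{\{|X_I|\le a_m\}}$, and define
$$Y_m=\sum_{I\in\mathcal D_m}x_I,\qquad N_m=\sum_{I\in\mathcal D_m}1_{\{|X_I|>a_m\}} .$$
Then $Y_m=X$ on $\{N_m=0\}$.

**Step 1: the projections $1_{\{N_m\ne0\}}$ tend strongly to zero.**

They equal $\pi(q_m)$, where $q_m$ is the join of the commuting projections $1_{\{|\varphi(p_Iz)|>a_m\}}$, $I\in\mathcal D_m$. In a fixed coherent vector of $E_1$, each $\varphi(p_Iz)$ is Gaussian with mean and standard deviation $O(2^{-m/3})$, uniformly in $I$. So the expectation of $q_m$ is $O(2^m\exp(-c2^{m/6}))$ for some $c>0$. Coherent vectors are total, so $q_m\to0$ strongly. Normality of $\pi$ finishes the step.

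**Step 2: every coherent vector $\xi\in E'_1$ is in the domain of $X$, and $Y_m\xi\to X\xi$.**

Regard the commuting operators as random variables in the state $\xi$. Lemma 2 gives
$$(\mathbb EN_m)^2\,\mathbb P(N_m=0)\le\operatorname{Var}N_m\le10\,C_m\,\mathbb EN_m .$$
By Step 1, it follows that $\mathbb EN_m\le20\,C_m$ for large $m$.

For $I\in\mathcal D_m$ with halves $I',I''$, put $y_I=x_{I'}+x_{I''}-x_I\in\mathcal A'_I$. Then $|y_I|\le3a_m$, and $y_I=0$ unless one of the three variables has been truncated. Apply Lemma 2 to $Y_{m+1}-Y_m=\sum_Iy_I$:
$$\operatorname{Var}(Y_{m+1}-Y_m)\le90\,C_ma_m^2\,(\mathbb EN_m+\mathbb EN_{m+1})\le2^{-m/2+o(m)} .$$
Thus $Y_m-\mathbb EY_m$ converges in $L^2$. By Step 1, $Y_m\to X$ in probability. So the constants $\mathbb EY_m$ converge, and $Y_m\to X$ in $L^2$.

**Step 3: the function $F(h)=\langle W(h)\Omega,XW(h)\Omega\rangle$ is continuous and affine on $K'$.**

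Define $F_m$ in the same way using $Y_m$. By Step 2, $F_m\to F$ pointwise.

Put $h_I=p'_Ih$. Since $W(t(h-h_I))$ commutes with $x_I$,
$$F_m(th)=\sum_{I\in\mathcal D_m}\langle W(th_I)\Omega,\,x_IW(th_I)\Omega\rangle .$$
The second $t$-derivative of the term indexed by $I$ has modulus at most
$$2a_m\big(\|\varphi(h_I)^2\Omega\|+\|\varphi(h_I)\Omega\|^2\big)\le6a_m\|h_I\|^2 .$$
Let $\ell_m(h)=2\operatorname{Re}\langle Y_m\Omega,i\varphi(h)\Omega\rangle$, a bounded real-linear functional. Taylor's formula and (3) give
$$|F_m(h)-F_m(0)-\ell_m(h)|\le3a_mC_m\|h\|^2\longrightarrow0 .$$
By the Banach–Steinhaus theorem, $F-F(0)$ is bounded and real-linear. So $F(h)=c+2\sigma(h,z')$ for some $c\in\mathbb R$ and $z'\in K'$.

**Step 4: $X=\varphi(z')+c$.**

Let $\mathcal E$ be the span of the exponential vectors $e(h)$. The operator $T=X-\varphi(z')-c$ is symmetric on $\mathcal E$. The function
$$\langle e(h),Te(k)\rangle=\langle Te(h),e(k)\rangle$$
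is antiholomorphic in $h$, holomorphic in $k$, and zero for $h=k$. By Hartogs' theorem and the identity theorem on finite-dimensional subspaces, it vanishes identically. So $T=0$.

The space $\mathcal E$ is a core for $\varphi(z')$: it is dense, lies in the domain, and is invariant under $W(tz')$. Since $X$ is self-adjoint, the claim follows.

**Step 5: extension to $K$.**

We now have $\pi(W(tz))=e^{it\ell(z)}W(tSz)$ for $z\in K^{\rm reg}$ and $t\in\mathbb R$, with $\ell(z)$ and $Sz$ uniquely determined. The Weyl relations show that $\ell$ and $S$ are real-linear and that $S$ preserves $\sigma$.

Suppose that $z_n\to0$ in $K^{\rm reg}$. For every bounded sequence $t_n$, normality gives
$$\exp\big(it_n\ell(z_n)-\tfrac12t_n^2\|Sz_n\|^2\big)=\langle\Omega,\pi(W(t_nz_n))\Omega\rangle\to1 .$$
Hence $Sz_n\to0$ and $\ell(z_n)\to0$. Both maps are therefore bounded, and the formula extends to $K$.

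If $z\in K_I$, then $W(tSz)\in\mathcal A'_I$ commutes with $W(g)$ for all $g\in\ker p'_I$. So $Sz$ is $\sigma$-orthogonal to $\ker p'_I$, that is, $Sz\in K'_I$. Applying this also to the complementary intervals gives $Sp_I=p'_IS$. ∎

### Part 2

By translation, an isomorphism $V$ gives unitaries $V_I$ for all bounded intervals, with $V_{a,c}=V_{a,b}\otimes V_{b,c}$. Part 1 holds on every interval after an affine change of time. Applying it to $\operatorname{Ad}V_I$ and its inverse gives a pair $(\ell_I,S_I)$ with $S_I$ invertible.

Write $\ell_I(z)=-2\sigma(h_I,S_Iz)$. Then $W(h_I)^*V_I$ implements $S_I$, so $S_I$ is an equivalence operator by Shale's theorem. Uniqueness of $(h_I,S_I)$ gives compatibility with sums and translations.

Conversely, let $S$ be a phase isomorphism. We must choose its implementers multiplicatively. This is a version of Arveson's theorem on triviality of multipliers [A]. We give a proof that needs no measurable choice.

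Let $\Sigma_t$ be the circle of implementers of $S_{0,t}$. Tensoring makes $\Sigma=\bigsqcup_t\Sigma_t$ a cancellative semigroup. For $v\in\Sigma_s$ and $v'\in\Sigma_t$ we have $vv'=\beta(s,t)v'v$. The phase $\beta$ is multiplicative in each variable, and $\beta(t,t)=1$. In particular $\beta(s,T)=1$ when $s/T$ is rational.

Fix $T$ and $V\in\Sigma_T$. For $0<s<T$, define a unitary $\Theta_s$ on $E_T$ by $\Theta_s(xy)=yx$ for $x\in E_s$, $y\in E_{T-s}$. Define $\Theta'_s$ on $E'_T$ in the same way. Expansion in Borel orthonormal bases shows that both are weakly Borel in $s$. We have
$$V\Theta_s=\beta(s,T-s)\,\Theta'_sV=\beta(s,T)\,\Theta'_sV .$$
Thus $\beta(\cdot,T)$ is a Borel character. It is therefore continuous, and so identically $1$.

So $\Sigma$ is commutative. Its group of fractions is an abelian extension of $\mathbb R$ by the circle group. The extension splits because the circle group is divisible. A splitting gives $V_t\in\Sigma_t$ with $V_{s+t}=V_s\otimes V_t$. ∎

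## 5. Weights

For a real function $u$, put $[u]_*^2=\iint|u(\lambda)-u(\mu)|^2(\lambda-\mu)^{-2}\,d\lambda\,d\mu$. This seminorm is dilation invariant. We need a known Trudinger-type inequality (see [O]), and include its short proof.

**Lemma 3.** If $u\in L^2(\mathbb R)$ and $[u]_*\le R$, then $\|e^{|u|}-1\|_2\le C(R)\|u\|_2$.

*Proof.* By dilation assume $\|u\|_2=1$. Then $\int(1+|t|)|\hat u(t)|^2dt$ is bounded in terms of $R$. For $p>2$ and $r=2p/(p-2)$, the Hausdorff–Young and Hölder inequalities give
$$\|u\|_p\le c_R\|(1+|t|)^{-1/2}\|_r=c_R(p-2)^{1/r}\le c_R\sqrt p .$$
Now sum the series $\|e^{|u|}-1\|_2\le\sum_{k\ge1}\|u\|_{2k}^k/k!$. ∎

We also use the following inequality for positive definite $N\times N$ matrices:
$$\|A^{1/2}B^{-1/2}-1\|\le\sqrt N\,\big(e^{\operatorname{dist}(A,B)}-1\big). \tag{4}$$
To prove it, put $T=A^{1/2}B^{-1/2}$, and take matrix entries between eigenbases of $A$ and $B$. The entries of $T$ and $T^{*-1}$ are those of $1$ multiplied by positive numbers $r_{jk}$ and $r_{jk}^{-1}$. Since $|r-1|\le|r-r^{-1}|$, we get $\|T-1\|_{HS}\le\|T-T^{*-1}\|_{HS}$. The singular values of $T$ lie between $e^{-\operatorname{dist}(A,B)/2}$ and $e^{\operatorname{dist}(A,B)/2}$, which gives (4).

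Let $w$ be a weight, and put $\delta_h(\lambda)=\operatorname{dist}(w(\lambda),w(\lambda+h))$. Then $[\delta_h]_*\le2[w]$ and $\int\|\delta_h\|_2^2h^{-2}dh=[w]^2$. Lemma 3 gives
$$\int\|e^{\delta_h}-1\|_2^2\,\frac{dh}{h^2}<\infty . \tag{5}$$
Fixing one suitable frequency by Fubini's theorem, we deduce
$$\int\frac{\|w(\lambda)\|^2+\|w(\lambda)^{-1}\|^2}{1+\lambda^2}\,d\lambda<\infty . \tag{6}$$
Put $\kappa_I=|\widehat{1_I}|^2/2\pi$, so that $\int\kappa_I=|I|$. By (5) and the Minkowski and Cauchy–Schwarz inequalities,
$$r_I:=\int\kappa_I(h)\,(e^{\delta_h}-1)\,dh\ \in L^2(\mathbb R). \tag{7}$$

By (6), step functions have finite $w$-norm, and $1_I$ depends continuously on the endpoints of $I$. Each function $e^{i\lambda t}1_I(t)v$, $v\in\mathbb C^N$, is a limit of complex step functions on $I$ for all weights simultaneously. For this, take uniform approximations of bounded total variation and use dominated convergence.

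**Lemma 4.** The spaces $G^w_I$ form a sum system. Its phase spaces are identified with $G_I^{w^\sharp}$ by equivalence operators. Under this identification $p_J$ is multiplication by $1_J$, translations are the usual ones, and
$$\sigma\big((f,g),(f',g')\big)=\int(f\cdot g'-g\cdot f')\,dt .$$

*Proof.* Let $H=L^2(\mathbb R,\mathbb C^N;d\lambda/2\pi)$ and $\Lambda_wf=w^{1/2}\hat f$.

The images of the complex step functions are dense in $H$. Indeed, if $g$ is orthogonal to them, the integrable function $g^*w^{1/2}\widehat{1_{(0,1)}}$ has zero Fourier transform, so $g=0$.

Let $\Pi_I$ be the operator on $H$ with kernel
$$\widehat{1_I}(\lambda-\mu)\,w(\lambda)^{1/2}w(\mu)^{-1/2}.$$
Let $Q_I$ be the orthogonal projection with kernel $\widehat{1_I}(\lambda-\mu)$. By (4) and (5), $\Pi_I-Q_I$ is Hilbert–Schmidt. The convolution formula gives $\Pi_I\Lambda_wf=\Lambda_w(1_If)$.

Hence the $\Pi_I$ are bounded idempotents, additive in $I$, and $\Pi_IH$ is the complexification of $G^w_I$. The operator $\Pi_I^*(1-\Pi_I)$ is Hilbert–Schmidt. This gives the addition axiom, even when the second interval is a half-line. Translations are isometric and strongly continuous.

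Replacing $w$ by $w^{-1}$ replaces $\Pi_I$ by $\Pi_I^*$, and for real step functions
$$\int f\cdot g\,dt=\langle\Lambda_wf,\Lambda_{w^{-1}}g\rangle .$$
Let $O$ be the orthogonal projection onto $\Pi_IH$. Then $O\Lambda_{w^{-1}}g$ represents the functional $f\mapsto\int f\cdot g$ on $G^w_I$.

The map $O:\Pi_I^*H\to\Pi_IH$ has inverse $\Pi_I^*$. Also $(1-O)\Pi_I^*=(1-O)(\Pi_I^*-\Pi_I)$ is Hilbert–Schmidt. So this map is an equivalence operator. It identifies $G_I^{w^{-1}}$ with the dual of $G_I^w$, which is the imaginary part of $K_I$. The remaining assertions follow from the formula for the pairing. ∎

The next lemma is a matrix-valued criterion of the kind classical for stationary Gaussian measures [IR].

**Lemma 5.** Let $w,w'$ be weights of the same size, and let $I$ be a bounded interval. The identity on step functions extends to an equivalence operator $G_I^w\to G_I^{w'}$ if and only if $u=\operatorname{dist}(w,w')$ belongs to $L^2(\mathbb R)$.

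*Proof.* Suppose that $u\in L^2$. Since $[u]_*\le[w]+[w']$, Lemma 3 applied to $u$ and $2u$ gives $e^u-1\in L^2\cap L^4$. By (4), the multiplier $m=w'^{1/2}w^{-1/2}-1$ is in $L^2\cap L^4$. By (7),
$$\|m\Pi_I\|_{HS}^2\le \mathrm{const}\int\|m(\lambda)\|^2\,\big(|I|+r_I(\lambda)\big)\,d\lambda<\infty .$$
For $f$ supported in $I$ we have $\Lambda_{w'}f=(1+m\Pi_I)\Lambda_wf$. So the identity extends to a bounded $T$ with $T^*T-1$ Hilbert–Schmidt. Exchanging $w$ and $w'$ gives its bounded inverse.

Conversely, suppose that $T$ is an equivalence operator. By translation and dilation, take $I=(0,1)$. Define
$$\tilde w(\lambda)=\int\kappa_I(h)\,w(\lambda+h)\,dh,$$
and define $\tilde w'$ likewise. By the definition of $\delta_h$ and Jensen's inequality,
$$(1+r_I)^{-1}w\le\tilde w\le(1+r_I)w .$$
So $\operatorname{dist}(w,\tilde w)\in L^2$, and likewise for $w'$. It remains to show that $\operatorname{dist}(\tilde w,\tilde w')\in L^2$.

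For $f_{\lambda,v}(t)=e^{i\lambda t}1_I(t)v$ we have $\|f_{\lambda,v}\|_w^2=v^*\tilde w(\lambda)v$. Since $T$ is bounded and invertible, $\operatorname{dist}(\tilde w,\tilde w')$ is bounded. We may therefore restrict to $Z=\{\operatorname{dist}(w,\tilde w)\le1\}$, whose complement has finite measure.

Let $v_j(\lambda)$ be the columns of $\tilde w(\lambda)^{-1/2}$. The vectors $e_{\lambda,j}=\Lambda_wf_{\lambda,v_j(\lambda)}$ are orthonormal for each $\lambda$. For $g\in H$,
$$\langle e_{\lambda,j},g\rangle=v_j(\lambda)^*w(\lambda)^{1/2}(\Pi_I^*g)(\lambda)\quad\text{for almost every }\lambda .$$
Hence $\int_Z\sum_j|\langle e_{\lambda,j},g\rangle|^2d\lambda\le\mathrm{const}\,\|g\|^2$.

Regard $A=T^*T-1$ as an operator on $\Pi_IH$. Apply the last bound to $g=Ag_n$, with $(g_n)$ an orthonormal basis, and sum over $n$:
$$\int_Z\sum_j\|Ae_{\lambda,j}\|^2\,d\lambda\le\mathrm{const}\,\|A\|_{HS}^2 .$$
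The matrix $(\langle e_{\lambda,j},Ae_{\lambda,k}\rangle)_{j,k}$ equals $\tilde w^{-1/2}\tilde w'\tilde w^{-1/2}-1$, which is therefore square integrable on $Z$. Since $\operatorname{dist}(\tilde w,\tilde w')$ is bounded, it is at most a constant times the norm of this matrix. ∎

## 6. Proofs of Theorem B and Corollary C

### Theorem B

We use the identifications of Lemma 4. Let $\sigma_0$ be the standard symplectic form on $\mathbb R^{2N}$ or $\mathbb R^{2N'}$.

Let $S$ be a phase isomorphism. For $v\in\mathbb R^{2N}$ and $v'\in\mathbb R^{2N'}$, consider
$$t\longmapsto\sigma\big(S(1_{(0,t)}v),\,1_{(0,t)}v'\big).$$
This function is continuous. It is additive, by locality and translation covariance. So it equals $t\,\sigma_0(Mv,v')$ for a real matrix $M$. Locality then gives
$$\sigma\big(S(1_Iv),1_Jv'\big)=|I\cap J|\,\sigma_0(Mv,v') .$$
Step functions are dense, so $S(1_Iv)=1_IMv$. The same argument applies to $S^{-1}$. Hence $M$ is invertible and symplectic, and $N=N'$.

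Similarly, if $h_I$ is additive and translation covariant, then $t\mapsto\sigma(h_{0,t},1_{(0,t)}v')$ is additive. It is continuous because it equals $\sigma(h_{0,T},1_{(0,t)}v')$ for $t\le T$. It follows that $h_I=1_Iv$ for a fixed vector $v$.

Finally, for any $M\in Sp(2N,\mathbb R)$ and any step function $z$,
$$\|Mz\|_{w'^\sharp}=\|z\|_{M^Tw'^\sharp M}.$$
Both $w^\sharp$ and $M^Tw'^\sharp M$ are weights. By Lemma 5, multiplication by $M$ is a phase isomorphism exactly when (2) holds. Theorem A completes the proof. ∎

### Corollary C

**Part 1.** If $\rho-\rho'\in\mathbb R+L^2$, a diagonal $M$ satisfies (2). If $\rho+\rho'\in\mathbb R+L^2$, an antidiagonal $M$ does.

Conversely, let $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb R)$ satisfy (2), and let $u\in L^2$ be the distance appearing there. By Lemma 3, $e^u-1\in L^2$. The matrix
$$(w^\sharp)^{-1/2}M^Tw'^\sharp M(w^\sharp)^{-1/2}$$
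has spectrum in $[e^{-u},e^u]$. Its first row therefore gives
$$\log(a^2e^{\rho'}+c^2e^{-\rho'})-\rho\in L^2,\qquad ab\,e^{\rho'}+cd\,e^{-\rho'}\in L^2. \tag{8}$$
There are three cases.

- *$ab=cd=0$.* Then $M$ is diagonal or antidiagonal. The first relation in (8) gives $\rho-\rho'-\log a^2\in L^2$ or $\rho+\rho'-\log c^2\in L^2$, respectively.
- *$abcd\ge0$, with $ab$ and $cd$ not both zero.* The second relation puts $w'$ or $1/w'$ in $L^2$. By (6) and Cauchy–Schwarz, this would make $(1+|\lambda|)^{-1}$ integrable. So this case does not occur.
- *$abcd<0$.* The second expression in (8) is a nonzero multiple of $\sinh(\rho'-c_0)$ for a constant $c_0$. So $\rho'\in\mathbb R+L^2$. The function $r\mapsto\log(a^2e^r+c^2e^{-r})$ is Lipschitz, so the first relation gives $\rho\in\mathbb R+L^2$ as well.

This proves Part 1.

**Part 2.** Suppose that $E^w=E^{(1)}\otimes E^{(2)}$. Exchanging the two copies of $E^{(1)}$ is an automorphism $\theta$ of $E^w\otimes E^w=E^{w\oplus w}$. By Theorem B there are real $2\times2$ matrices $M_1,M_2$ such that, up to a phase,
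$$\theta_1(W(z)\otimes1)\theta_1^*=W(M_1z)\otimes W(M_2z)$$
for all $\mathbb R^2$-valued step functions $z$ on $(0,1)$.

Let $\omega$ be the vacuum state, and put
$$\Phi(x)=(\mathrm{id}\otimes\omega)\big(\theta_1(x\otimes1)\theta_1^*\big).$$
Then $\Phi(x_1\otimes x_2)=\omega(x_1\otimes1)\,1\otimes x_2$. So $\Phi$ is a normal map onto the factor $\mathcal N=1\otimes B(E_1^{(2)})$.

On the other hand, $\Phi(W(z))$ is a nonzero multiple of $W(M_1z)$. These operators therefore generate $\mathcal N$. If $\operatorname{rank}M_1\le1$, then $\mathcal N$ is abelian and $E^{(2)}$ is one-dimensional. If $\operatorname{rank}M_1=2$, then $\mathcal N=B(E_1^w)$ and $E^{(1)}$ is one-dimensional.

**Part 3.** By [I1], $E^w$ is of type I or III. The half-line axiom used there was checked in the proof of Lemma 4.

By Arveson's classification, a type I system is a Fock system of some index. Such a system is not prime if its index exceeds $1$. So if $E^w$ is of type I, Part 2 shows that it is the system of the constant scalar weight $1$. Part 1 then gives $\rho\in\mathbb R+L^2$.

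Now assume $\rho\notin\mathbb R+L^2$, and apply the case analysis of Part 1 with $w'=w$. Only a diagonal $M$ is possible, and the constant $\log a^2$ must lie in $L^2(\mathbb R)$. Hence $M=\pm1$. By Theorem B, the automorphisms have the form
$$V_t=\chi(t)\,W(1_{(0,t)}v)\,\Gamma(\pm1),\qquad v\in\mathbb R^2,$$
where $\Gamma(-1)$ is the parity operator. The last two factors are Borel automorphisms. So $V$ is a Borel automorphism exactly when $\chi(t)=e^{i\vartheta t}$ with $\vartheta\in\mathbb R$. The Weyl relations give the Heisenberg group law on $(\vartheta,v)$, and parity acts by $v\mapsto-v$. ∎

## 7. Tsirelson's examples and proof of Corollary D

For an even $C^1$ function $\rho$,
$$[\rho]_*^2\le\mathrm{const}\int_0^\infty\lambda\,\Big|\frac{d\rho}{d\lambda}\Big|^2d\lambda . \tag{9}$$
Indeed, by evenness it suffices to bound the part of the double integral where $\lambda,\mu>0$. With $g(x)=\rho(e^x)$, that part equals
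$$\int\frac{\|g(\cdot+y)-g\|_2^2}{4\sinh^2(y/2)}\,dy,$$
and $\|g(\cdot+y)-g\|_2\le|y|\,\|dg/dx\|_2$.

Let $B$ be a covariance as in [T1, (9.2)], with parameter $\alpha$. A product system is determined by its fibres and multiplication for $t\le1$. So we may take $B$ compactly supported, as in the proof of [T1, Proposition 9.9]. Then $w_\alpha=\hat B$ is smooth and positive, and [T1, Lemma 9.5] gives
$$w_\alpha(\lambda)\sim\mathrm{const}\cdot(\log\lambda)^{1-\alpha},\qquad \frac{dw_\alpha}{d\lambda}=O\Big(\frac1{\lambda\log^\alpha\lambda}\Big).$$
By (9), $w_\alpha$ is a weight. Since $\log w_\alpha=(1-\alpha)\log\log|\lambda|+O(1)$ at infinity, Corollary C contains the main theorem of [T1].

**Proof of Part 1.** Fix a nonzero even real smooth function $\psi$ supported in $\{1<|\lambda|<2\}$. Define $w_{\alpha,A}=e^{\rho_A}$, where
$$\rho_A(\lambda)=\log w_\alpha(\lambda)+\sum_{k\in A}k^{-1/2}\,2^{-k/2}\,\psi(2^{-k}\lambda).$$
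Dilation invariance of $[\cdot]_*$ shows that this is a weight.

Since $\rho_A\to-\infty$ at infinity, the system is of type III, and $\rho_A+\rho_B\notin\mathbb R+L^2$. The difference $\rho_A-\rho_B$ tends to zero, and
$$\|\rho_A-\rho_B\|_2^2=\|\psi\|_2^2\sum_{k\in A\triangle B}\frac1k .$$
Corollary C gives the stated criterion. By Hjorth's turbulence theory [H], the relation $\sum_{k\in A\triangle B}1/k<\infty$ is not Borel reducible to isomorphism of countable structures. This gives the last assertion.

**Proof of Part 2.** Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, with $\tau_2$ the imaginary one. Put $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$, and choose distinct $\gamma_0,\dots,\gamma_3\in(\frac14,\frac12]$. Define
$$a_j=\langle\lambda\rangle^{-\gamma_j}\quad(j=0,1,3),\qquad a_2=\lambda\langle\lambda\rangle^{-1-\gamma_2},$$
$$A=a_0+a_1\tau_1+a_2\tau_2+a_3\tau_3,\qquad w=e^A .$$

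We have $w(-\lambda)=\overline{w(\lambda)}$, and $w^{\pm1}$ are bounded. So the distances below are comparable to norms of differences. Each entry of $w-1$ is $O(\langle\lambda\rangle^{-1/4})$, with derivative $O(\langle\lambda\rangle^{-5/4})$. A smooth dyadic partition of unity splits it into pieces with seminorms $O(2^{-k/4})$. Hence $w$ is a weight.

Time reflection identifies the opposite of $E^w$ with $E^{\bar w}$. Suppose that $E^w\cong E^{\bar w}$. Since $w^{\pm1}-(1\pm A)\in L^2$, Theorem B gives a real matrix $M$ such that
$$M^T\big(1+(\bar A\oplus-\bar A)\big)M-\big(1+(A\oplus-A)\big)\in L^2 .$$
The functions $1,a_0,\dots,a_3$ are linearly independent modulo $L^2$, so we may compare their coefficients.

- The coefficient of $1$ shows that $M$ is orthogonal.
- The coefficient of $a_0$ shows that $M$ commutes with $1\oplus(-1)$. So $M=M_1\oplus M_2$.
- The coefficients of $a_1$ and $a_3$ show that $M_1$ commutes with $\tau_1$ and $\tau_3$. So $M_1=\pm1$.
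- The coefficient of $a_2$ now gives $-\tau_2=\tau_2$, a contradiction.

Thus $E^w$ is not isomorphic to its opposite. Type I systems are isomorphic to their opposites, so $E^w$ is of type III by [I1]. ∎
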